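\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}

\title{Bounding Background Contributions in $H\to Z\gamma$ Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decay $H\to Z\gamma$ is measured in the $\ell\ell\gamma$ final state, where non-resonant new physics can imitate the signal. A model with a singlet scalar and a vector-like lepton was recently reported to give a signal strength $\mu=2.06$ in a wide dilepton mass window and $\mu=1.39$ in a narrow one. In this work, we go from such benchmark points to the whole parameter space above the $H\to SS$ threshold, with any number of vector-like leptons. We prove a one-loop inequality that bounds the new form factors by the lepton anomalous magnetic moment and the Higgs wave-function correction. It contains no new mass or coupling, and its constant is within $8\%$ of the best possible one. Including the interference with the Standard Model, present data give $\mu\le1.08$ in the narrow window now used at the LHC and $\mu\le1.48$ in the wide one. The model therefore cannot supply the proposed background. For the associated dimension-8 operator, $Z$-pole data require a scale above $500$~GeV, against the proposed $260$~GeV.
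\end{abstract}

\section{Introduction}

Loop-induced Higgs decays are sensitive tests of the Standard Model (SM). For $H\to Z\gamma$, the Run~2 combination of ATLAS and CMS gave $\mu=2.2\pm0.7$~\cite{Comb}. The latest results are $\mu=1.3^{+0.6}_{-0.5}$ from ATLAS, with $|m_{\ell\ell}-m_Z|<10$~GeV~\cite{ATLAS}, and $\mu=1.10^{+0.52}_{-0.61}$ from CMS, with $80<m_{\ell\ell}<100$~GeV~\cite{CMS}. To read them as measurements of the $HZ\gamma$ vertex, one has to know how large other contributions to $H\to\ell\ell\gamma$ ($\ell=e,\mu$) can be.

Kachanovich~\cite{K}, following work with Kimus, Lowette and Tytgat~\cite{KKLT}, proposed that such a background could double the observed rate. These papers study a dimension-8 operator and two mass points of a UV-complete model. They neglect the interference with the SM and discuss the other constraints one at a time. Contact interactions have also been considered in Refs.~\cite{Corbett,Boniotti}. The latter argues by power counting that they are subleading for heavy new physics. That argument does not cover the model of Refs.~\cite{K,KKLT}, where the new particles are lighter than the Higgs boson and the loop is enhanced by a nearby threshold.

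Here we determine how large the background can be for any masses and couplings of this model. Our main result is the inequality in Eq.~\eqref{eq:main}, and its consequences are listed in Tab.~\ref{tab:res}. The observables that enter it are well known. The universal rescaling of Higgs rates by a singlet loop was studied in Refs.~\cite{Craig,Englert}, the magnetic moment in Ref.~\cite{Leveille}, and the $Z\ell\ell$ vertex of similar models in Ref.~\cite{Acaroglu}. The new point is that they control $H\to\ell\ell\gamma$ everywhere on the Dalitz plot. All numbers below follow from the displayed formulas and published inputs.

\section{The Standard Model}

Let $p_1$, $p_2$ and $q$ be the momenta of the lepton, antilepton and photon, with $s=(p_1+p_2)^2=m_{\ell\ell}^2$, $t=(p_1+q)^2$ and $u=(p_2+q)^2$. A hat denotes division by $m_H^2$, so that $\hat s+\hat t+\hat u=1$. For massless leptons, the loop amplitude and its rate are~\cite{KNN1}
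\begin{align}
\mathcal M&=\sum_{k=1,2}\left[q_\mu\,p_k\cdot\varepsilon^*-\varepsilon^*_\mu\,q\cdot p_k\right]
\bar u(p_1)\gamma^\mu(a_kP_R+b_kP_L)v(p_2)\,,\label{eq:amp}\\
\frac{d^2\Gamma}{ds\,dt}&=\frac{s}{512\pi^3m_H^3}
\left[t^2(|a_1|^2+|b_1|^2)+u^2(|a_2|^2+|b_2|^2)\right].\label{eq:rate}
\end{align}
The tree-level amplitude flips chirality and does not interfere with Eq.~\eqref{eq:amp}. We use $m_H=125$~GeV, $v=246.2$~GeV, $m_Z=91.19$~GeV, $\Gamma_Z=2.495$~GeV and $e=0.303$.

We adopt the cuts of Ref.~\cite{K}: $E_\gamma\ge15$~GeV, lepton energies above $7$ and $25$~GeV, and $\hat t,\hat u\ge0.01$. The \emph{wide} window is $50<m_{\ell\ell}<125$~GeV and the \emph{narrow} one is $80<m_{\ell\ell}<100$~GeV. In the narrow window the energy cuts are satisfied automatically. With only the cut on $\hat t$ and $\hat u$, a form factor $a_1=a_2=a(s)$ gives, per flavour,
\begin{equation}\label{eq:spec}
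\frac{d\Gamma}{d\hat s}=\frac{m_H^7}{768\pi^3}\,\omega(\hat s)\,|a|^2\,,\qquad
\omega(\hat s)=\hat s\,(0.99-\hat s)^3\,,
\end{equation}
where a term $10^{-6}\hat s$ has been dropped. Without cuts, $0.99$ is replaced by $1$.

The SM widths, summed over $e$ and $\mu$, are $0.451$~keV (wide) and $0.416$~keV (narrow). Their tree-level parts are $0.011$ and $0.005$~keV~\cite{K}. Following Ref.~\cite{KNN2}, the loop form factors split into a resonant and a non-resonant part,
\begin{equation}
a_k=\frac{\alpha_R}{s-m_Z^2+im_Z\Gamma_Z}+a_k^{nr}\,,
\end{equation}
and likewise for $b_k$, with residue $\alpha_L$. The residues are real up to negligible light-fermion loops.

In the narrow window, Table~II of Ref.~\cite{KKLT} gives a non-resonant width below $0.003$~keV and a resonant width of $0.863/2.11=0.409$~keV. Set $\hat s_Z=m_Z^2/m_H^2=0.5322$ and $\gamma_Z=m_Z\Gamma_Z/m_H^2=0.01456$. The integral of $\omega/[(\hat s-\hat s_Z)^2+\gamma_Z^2]$ over the window is $10.2$, and right-handed leptons account for at most $43\%$ of $Z\to\ell\ell$. Equation~\eqref{eq:spec} then gives
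\begin{equation}\label{eq:alpha}
|\alpha_R|\le1.05\times10^{-5}~\text{GeV}^{-1}.
\end{equation}

\section{New Physics}

The interactions below shift $a_k\to a_k+f_k$. We neglect new contributions proportional to the lepton mass.

\subsection{Effective Field Theory}

The operator of Refs.~\cite{K,KKLT}, taken with the same coefficient for $e$ and $\mu$, is
\begin{equation}\label{eq:op}
\mathcal L_{\rm eff}=\frac{g'}{\Lambda_R^4}\,|\Phi|^2\,\partial_\nu(\bar\ell_R\gamma_\mu\ell_R)B^{\mu\nu}.
\end{equation}
It gives constant form factors $f_1=f_2=f$, with $|f|=ev/\Lambda_R^4$. The first row of Table~1 of Ref.~\cite{K} corresponds to an extra width of $0.66$~keV above $m_{\ell\ell}=50$~GeV, without cuts or interference. By Eq.~\eqref{eq:spec}, the proposed background has the size
\begin{equation}\label{eq:need}
|f|=2.0\times10^{-8}~\text{GeV}^{-3}.
\end{equation}
This means $\Lambda_R\simeq250$~GeV, close to the quoted $260$~GeV. The same normalization reproduces the entries $2.21$ and $1.48$ in rows 2 and 7 of that table.

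The operator also contains a term with $|\Phi|^2\to v^2/2$. This term vanishes for an on-shell photon. It does not vanish for an on-shell $Z$ boson, for which $\partial_\nu Z^{\mu\nu}=m_Z^2Z^\mu$. Integrating by parts and comparing with the hypercharge coupling of $\ell_R$, we find a shift of the $Z\ell_R\ell_R$ coupling $g_R$,
\begin{equation}\label{eq:dgEFT}
\left|\frac{\delta g_R}{g_R}\right|=\frac{v^2m_Z^2}{2\Lambda_R^4}
=0.055\left(\frac{260~\text{GeV}}{\Lambda_R}\right)^4 .
\end{equation}

\subsection{UV-complete model}

We consider the model of Refs.~\cite{Toma,Giacchino} that was used in Refs.~\cite{K,KKLT}, and allow any number of vector-like singlet fermions $\Psi_j$ with $Y=-1$:
\begin{equation}\label{eq:L}
\mathcal L\supset\tfrac12(\partial S)^2-\tfrac12m_0^2S^2-\tfrac12\lambda_{hs}S^2|\Phi|^2
+\sum_j\bar\Psi_j(i\slashed D-M_j)\Psi_j-\sum_{j,\ell}\left(y_{j\ell}S\bar\Psi_j\ell_R+\text{h.c.}\right).
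\end{equation}
The new fields are odd under an unbroken $Z_2$. The physical masses satisfy $m_H/2<m_S\le M_j$, so that $H\to SS$ is closed and the lightest odd particle is neutral. We neglect the Higgs width in comparison with $2m_S-m_H$. For integration variables we write $\bar z=1-z$.

\paragraph{Form factors.}
For one photon helicity, choosing $p_1$ as the reference momentum gives $p_1\cdot\varepsilon^*=0$ and $\bar u\slashed\varepsilon^*=0$, where $\bar u$ is the chiral lepton spinor. The new part of Eq.~\eqref{eq:amp} then reduces to $f_2\,(p_2\cdot\varepsilon^*)\,\bar u\slashed qv$.

In this gauge, emission from the outgoing lepton vanishes at once. For emission from the antilepton, the one-loop $H\ell\ell$ vertex is a combination of $\slashed p_1$ and $\slashed p_2+\slashed q$. The first term annihilates $\bar u$. The second cancels the lepton propagator and leaves $\bar u\slashed\varepsilon^*v=0$. Only the box diagram remains.

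Take a fermion of mass $M$. Its two lines carry momenta $l$ and $l+q$, with Feynman parameters $z_1$ and $z_2$. The scalar lines carry $l-p_1$ and $l+q+p_2$, with parameters $x_1$ and $x_2$. After the shift $l=k+x_1p_1-x_2p_2-(x_2+z_2)q$, the numerator becomes
\begin{equation}\label{eq:num}
\bar u\left[\slashed l\slashed\varepsilon^*(\slashed l+\slashed q)+M^2\slashed\varepsilon^*\right]v
=2(l\cdot\varepsilon^*)\,\bar u(\slashed l+\slashed q)v
\;\to\;-2x_2(x_1+z_1)(p_2\cdot\varepsilon^*)\,\bar u\slashed qv\,,
\end{equation}
because the term quadratic in $k$ averages to a multiple of $\bar u\slashed\varepsilon^*v$. The other helicity, with reference momentum $p_2$, gives the same expression with $1\leftrightarrow2$. Using $3!\int\frac{d^4k}{(2\pi)^4}(k^2-\Delta)^{-4}=i/(16\pi^2\Delta^2)$, we obtain, up to a common sign,
\begin{gather}
f_2(t,u)=f_1(u,t)=\frac{e\lambda_{hs}v}{8\pi^2}\sum_j|y_{j\ell}|^2I(t,u;M_j)\,,\qquad
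I=\int dF\,\frac{x_2(x_1+z_1)}{\Delta^2}\,,\label{eq:f}\\
\Delta=(x_1+x_2)m_S^2+(z_1+z_2)M^2-Q\,,\qquad Q=x_1x_2m_H^2+x_1z_2t+x_2z_1u\,,
\end{gather}
with $dF=dx_1dx_2dz_1dz_2\,\delta(1-x_1-x_2-z_1-z_2)$.

Since $Q\le(x_1+z_1)(x_2+z_2)m_H^2\le m_H^2/4$, we have $\Delta>0$. The form factors are thus real and have a fixed sign. At fixed $t/u$, $\Delta$ is an increasing affine function of $s$ that is positive at $s=0$. Hence
\begin{equation}\label{eq:mono}
|f_k|\ \text{is non-increasing and}\ s^2|f_k|\ \text{is non-decreasing in $s$, at fixed $t/u$.}
\end{equation}

Unitarity provides a check of the normalization. Take $M\gg m_S$ and continue $m_H$ to just above $2m_S$, where the scalars have velocity $\beta_S$. Then $|\mathrm{Im}\,I|=\pi\beta_S/(4M^4)$, so that
\[
|\mathrm{Im}\,f_k|=\frac{|\lambda_{hs}|v\beta_S}{32\pi}\cdot\frac{e|y|^2}{M^4}\,.
\]
The first factor is the one required by the $SS$ cut. The second must be the tree-level form factor of $SS\to\ell\ell\gamma$ at rest. It gives $\sigma v_{\rm rel}=\alpha_{\rm em}|y|^4m_S^6/(30\pi^2M^8)$, which is the heavy-mediator limit of the known cross section~\cite{Toma,Giacchino}.

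\paragraph{The bound.}
Define $r=m_H^2/(4m_S^2)=\sin^2\theta$, with $0<\theta<\pi/2$, and $\beta_k=4^k(k!)^2/(2k+1)!$. We need the functions
\begin{equation}
B(r)=\sum_{k\ge1}\beta_kr^k=\frac{\theta}{\sin\theta\cos\theta}-1\,,\qquad
\phi(r)=\sum_{k\ge0}\frac{\beta_kr^k}{2k+3}=\frac{\sin\theta-\theta\cos\theta}{\sin^3\theta}\,.
\end{equation}
The $S$ loop gives the Higgs propagator the residue $1/(1+\zeta)$~\cite{Craig,Englert}, where
\begin{equation}\label{eq:zeta}
\zeta=\frac{\lambda_{hs}^2v^2}{32\pi^2}\int_0^1\frac{\xi\bar\xi\,d\xi}{m_S^2-\xi\bar\xi m_H^2}
=\frac{\lambda_{hs}^2v^2}{32\pi^2m_H^2}\,B(r)\,.
\end{equation}
The Yukawa couplings shift the lepton magnetic moment by~\cite{Leveille}
\begin{equation}\label{eq:chi}
\chi_\ell\equiv\frac{\delta(g-2)_\ell}{2m_\ell^2}=\sum_j\frac{|y_{j\ell}|^2}{16\pi^2}\,G(M_j)\,,\qquad
G(M)=\int_0^1\frac{z^2\bar z\,dz}{zM^2+\bar zm_S^2}\,.
\end{equation}
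Our main result is that, \emph{for all couplings, all masses $m_H/2<m_S\le M_j$ and every point of the Dalitz plot,}
\begin{equation}\label{eq:main}
\boxed{\;|f_{1,2}|\;\le\;\frac{8\sqrt2\,\pi e\,\chi_\ell\sqrt\zeta}{m_H}\,K(r,\hat s)
\;\le\;44.8\,\frac{e\,\chi_\ell\sqrt\zeta}{m_{\ell\ell}}\;}
\end{equation}
where
\begin{equation}
K(r,\hat s)=\frac{6\left[\phi(r)-\phi(r(1-\hat s))\right]}{\hat s\sqrt{B(r)}}\,.
\end{equation}
The first inequality is an equality for $f_2$ at $t=0$ when all $M_j=m_S$. At $r=0.9775$ and $\hat s=0.16$, the two values of $\phi$ are $0.8026$ and $0.5732$, and $B=8.577$. This gives $K=2.937$, so the constant $44.8$ cannot be lowered below $41.7$. We prove Eq.~\eqref{eq:main} in three steps.

\paragraph{Step 1: the degenerate spectrum is extremal.}
Put $\kappa=M^2-m_S^2\ge0$ and $(x_1,x_2,z_1,z_2)=(\bar z\xi,\bar z\bar\xi,z\eta,z\bar\eta)$. Then
\begin{gather}
I=\int_0^1d\xi\int_0^1d\eta\,\left(\xi\bar\xi J_2+\bar\xi\eta J_3\right),\qquad
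J_\nu=\int_0^1dz\,\frac{z^{\nu-1}\bar z^{5-\nu}}{\Delta^2}\,,\\
\Delta=m_S^2+\kappa z-\bar z^2U-z\bar zV\,,\qquad U=\xi\bar\xi m_H^2\ge0\,,\quad V=\xi\bar\eta t+\bar\xi\eta u\ge0\,.
\end{gather}
Let $\langle\cdot\rangle$ be the average over $z$ with the integrand of $J_\nu$ as weight. Then $\partial_\kappa\ln J_\nu=-2\langle z/\Delta\rangle$. The total derivative of $z^\nu\bar z^{6-\nu}/\Delta^2$ integrates to zero, which gives
\begin{align}
\nu&=\left\langle\frac z\Delta\left(6\Delta+2\bar z\,\partial_z\Delta\right)\right\rangle
=\left\langle\frac z\Delta\left[6m_S^2+(2+4z)\kappa-2\bar z^2U-2\bar z(1+z)V\right]\right\rangle\nonumber\\
&\le(6m_S^2+2\kappa)\langle z/\Delta\rangle+4\kappa\langle z^2/\Delta\rangle\,.
\end{align}
For $\nu=3$, the estimate $z\le1$ gives $2\langle z/\Delta\rangle\ge1/(m_S^2+\kappa)$.

For $\nu=2$, note that $\Delta(z)\le\Delta(1-z)$ when $z\le\frac12$. The function $z^2\bar z^3/\Delta^3$ is therefore at least as large at such $z$ as at $1-z$. This implies $\langle z^2/\Delta\rangle\le\frac12\langle z/\Delta\rangle$.

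In both cases we get $2\langle z/\Delta\rangle\ge2/(3m_S^2+2\kappa)$. We integrate this in $\kappa$, and apply Jensen's inequality to $G$, whose weight $z^2\bar z$ has integral $1/12$ and mean $3/5$:
\begin{equation}
I(t,u;M)\le\frac{I(t,u;m_S)}{1+2\kappa/(3m_S^2)}\,,\qquad
12m_S^2\,G(M)\ge\frac{1}{1+3\kappa/(5m_S^2)}\,.
\end{equation}
Since $3/5<2/3$,
\begin{equation}\label{eq:step1}
I(t,u;M)\le12m_S^2\,G(M)\,I(t,u;m_S)\,,
\end{equation}
with equality at $M=m_S$.

\paragraph{Step 2: the degenerate integral.}
For $M=m_S$, the expansion of $I$ in powers of $Q/m_S^2\le r<1$ converges. We integrate it term by term with
$\int dF\,x_1^{n_1}x_2^{n_2}z_1^{n_3}z_2^{n_4}=\prod_in_i!/(3+\sum_in_i)!$. Labelling the order $Q^{k-1}$ by $k$, we find
\begin{equation}
I(t,u;m_S)=\frac1{8rm_S^4}\sum_{k\ge1}\frac{\beta_kr^k}{2k+3}
\sum_{i+n<k}\hat t^{\,i}\hat u^n\prod_{p=0}^{i-1}\frac{k-1-n-p}{k-p}\,.
\end{equation}
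Each product lies between $0$ and $1$. The inner sum is therefore at most $\sum_{n<k}(\hat t+\hat u)^n=[1-(1-\hat s)^k]/\hat s$, with equality at $t=0$. Thus
\begin{equation}\label{eq:step2}
I(t,u;m_S)\le\frac{\phi(r)-\phi(r(1-\hat s))}{8\,r\,\hat s\,m_S^4}\,.
\end{equation}
We insert Eqs.~\eqref{eq:step1} and \eqref{eq:step2} into Eq.~\eqref{eq:f}, and eliminate the couplings with Eqs.~\eqref{eq:zeta} and \eqref{eq:chi}. This gives the first inequality in Eq.~\eqref{eq:main}.

\paragraph{Step 3: eliminating the scalar mass.}
Let $c=\sqrt{1-r}$ and $c'=\sqrt{1-r(1-\hat s)}$, so that $\hat s=(c'^2-c^2)/r$. Define $w=(1+4c/5)^{-1}$ and $w'=(1+4c'/5)^{-1}\le w$.

Differentiating $\theta/\sin\theta=\int_0^\infty d\tau/(\cosh\tau+c)$ twice gives $-d\phi/dc=2\int_0^\infty d\tau/(\cosh\tau+c)^3$. By Minkowski's inequality for negative exponents, $(-d\phi/dc)^{-1/3}$ is concave in $c$. The derivative $-d\phi/dc$ equals $\pi/2$ at $c=0$, and $4/15<\frac\pi2(5/9)^3$ at $c=1$. Hence $-d\phi/dc\le\frac\pi2w^3$ on $[0,1]$, and
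\begin{equation}\label{eq:dphi}
\phi(r)-\phi(r(1-\hat s))\le\frac{5\pi}{16}\left(w^2-w'^2\right).
\end{equation}
The Cusa--Huygens inequality $\theta/\sin\theta\ge3/(2+c)$ gives
\begin{equation}\label{eq:rB}
\frac rB\le\frac{c(1+c)(2+c)}{3+c}\le\frac{2c}3(1+c)\left(1+\frac c6\right)\le\frac{2c}3\,w^{-3/2}.
\end{equation}
The last step uses $(1+p)^{3/2}\ge1+\frac32p+\frac38p^2-\frac1{16}p^3$ at $p=4c/5$.

We now combine Eqs.~\eqref{eq:dphi} and \eqref{eq:rB}, express $c,c'$ through $w,w'$, and use $4ww'\le(w+w')^2$:
\begin{align}
\hat sK^2&\le\frac{15\pi^2}8\,\frac{(1-w)(w-w')(w+w')^2\,w'^2}{\sqrt w\,(w+w'-2ww')}\nonumber\\
&\le\frac{15\pi^2}4\left[\frac{(1-w)(w-w')}{2-w-w'}\right]\left[\frac{w+w'}{\sqrt w}\right]w'^2 .
\end{align}
The first bracket is maximal at $1-w=(\sqrt2-1)(1-w')$, where it equals $(\sqrt2-1)^2(1-w')$. The second increases with $w$ on $[w',1]$, so it is at most $1+w'$. Finally, $(1-w'^2)w'^2\le1/4$. Therefore
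\begin{equation}
\sqrt{\hat s}\,K\le\frac{\sqrt{15}\,\pi}4\,(\sqrt2-1)<1.26\,.
\end{equation}
Since $8\sqrt2\,\pi\times1.26<44.8$, this completes the proof of Eq.~\eqref{eq:main}.

The final bound extends to several scalars with mass-diagonal portal couplings, provided that each is heavier than $m_H/2$ and no heavier than the fermions it couples to. Their contributions to $f_k$, $\chi_\ell$ and $\zeta$ add, and $\sum_i\chi_{\ell,i}\sqrt{\zeta_i}\le\chi_\ell\sqrt\zeta$. Adding such fields does not raise the maximal background.

\section{Phenomenology}

\subsection{General results}

We now convert the form-factor bounds into rates. Assume that, for both flavours, the $f_k$ are real with a common sign, obey Eq.~\eqref{eq:mono}, and satisfy
\begin{equation}\label{eq:C}
|f_k|\le\frac{\rho\,C_0}{m_{\ell\ell}}\,,\qquad C_0=2.0\times10^{-6}~\text{GeV}^{-2}.
\end{equation}
The constraints of Sec.~\ref{sec:restr} allow us to take $\rho=\sqrt\zeta$ in the UV model and $\rho=0.075$ for the operator. We show that
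\begin{equation}\label{eq:G}
\Gamma\le\Gamma_{\rm SM}+\Gamma_1\rho+\Gamma_2\rho^2\,,
\end{equation}
with the coefficients of Tab.~\ref{tab:res}. With several scalars, the interference estimate is applied to each one separately.

For the quadratic term, Eq.~\eqref{eq:spec} gives
\begin{equation}
\Gamma_2=\frac{m_H^5C_0^2}{1536\pi^3}\left[(0.99-\hat s_{\min})^4-(0.99-\hat s_{\max})^4\right].
\end{equation}
The prefactor is $2.563$~keV. In the wide window we drop the energy cuts and set $\hat s_{\max}=0.99$, which can only increase $\Gamma_2$.

Next, consider the interference with the $Z$ pole in the narrow window. At fixed $t/u$, we pair the points $\hat s_\pm=\hat s_Z\pm d$, where the real parts of the propagator are equal and opposite. The phase-space weight $\hat s(1-\hat s)^3$, the allowed range of $t/u$ and $|f_k|$ are all at least as large at $\hat s_-$ as at $\hat s_+$. The lower point therefore dominates. The upper point cancels a definite part of it, because Eq.~\eqref{eq:mono} gives $|f_k(\hat s_+)|\ge(\hat s_-/\hat s_+)^2|f_k(\hat s_-)|$. Summing over both flavours, for either sign of $f_k$,
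\begin{equation}\label{eq:intZ}
|\Gamma_{\rm int}^{res}|\le\rho\,\frac{m_H^4C_0|\alpha_R|}{192\pi^3}
\int_0^{0.1226}\frac{d\;h(d)}{d^2+\gamma_Z^2}\,\mathrm dd\,.
\end{equation}
For $d<0.1078$, both points lie in the window, and
\begin{equation}
h(d)=\frac{\omega(\hat s_-)-(\hat s_-/\hat s_+)^2\,\omega(\hat s_+)}{\sqrt{\hat s_-}}
=d\,\frac{\sqrt{\hat s_-}}{\hat s_+}\left(0.861+3.81\,d^2\right).
\end{equation}
For larger $d$, $h=\omega(\hat s_-)/\sqrt{\hat s_-}$. On the two intervals $h/d$ decreases, starting from $1.18$ and $1.09$, so that $h\le1.19\,d$. The integral in Eq.~\eqref{eq:intZ} is then below $0.121$. With Eq.~\eqref{eq:alpha}, we get $|\Gamma_{\rm int}^{res}|\le0.1043\,\rho$~keV.

The remaining interference is bounded by the Cauchy--Schwarz inequality applied to Eq.~\eqref{eq:rate}. In the narrow window, the non-resonant SM amplitude contributes at most $2\sqrt{0.003\times0.253}\,\rho=0.0551\,\rho$~keV. In the rest of the wide window, the whole SM loop width is at most $0.031$~keV, allowing for rounding. It contributes at most $2\sqrt{0.031\times0.964}\,\rho=0.346\,\rho$~keV. Adding these terms gives $\Gamma_1$.

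\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$m_{\ell\ell}$ & $\Gamma_{\rm SM}$ & $\Gamma_1$ & $\Gamma_2$ &
\multicolumn{2}{c|}{Operator} & \multicolumn{2}{c|}{UV model}\\
\cline{5-8}
[GeV] & [keV] & [keV] & [keV] & Ref.~\cite{K} & This work & Ref.~\cite{K} & This work\\
\hline
50--125 & 0.451 & 0.506 & 1.217 & 2.06 & $\le1.10$ & 2.06 & $\le1.48$\\
\hline
80--100 & 0.416 & 0.160 & 0.253 & 1.48 & $\le\mathbf{1.04}$ & 1.39 & $\le\mathbf{1.08}$\\
\hline
\end{tabular}
\caption{Coefficients of Eq.~\eqref{eq:G} and signal strengths. The values from Ref.~\cite{K} are benchmarks (rows 4 and 7 of its Table~1). Ours are upper bounds over all parameters allowed by Sec.~\ref{sec:restr}, with the same cuts and with interference included.}
\label{tab:res}
\end{table}

In the UV model, every Higgs production cross section and partial width carries a further factor $1/(1+\zeta)$. This factor cancels in branching fractions and remains in the signal strength:
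\begin{equation}\label{eq:mu}
\mu\le\frac{\Gamma_{\rm SM}+\Gamma_1\sqrt\zeta+\Gamma_2\zeta}{\Gamma_{\rm SM}(1+\zeta)}
\le\frac{\Gamma_{\rm SM}+\Gamma_2+\sqrt{(\Gamma_{\rm SM}-\Gamma_2)^2+\Gamma_1^2}}{2\Gamma_{\rm SM}}\,.
\end{equation}
In the narrow window the last expression equals $1.08$, so this limit needs no experimental input on $\zeta$. In the wide window, the first expression gives $\mu\le1.48$ for $\zeta\le0.1$. Reaching $\mu=2.06$ would require $\zeta>0.46$, which lowers all other Higgs signal strengths below $0.69$. For $\zeta\le0.1$, the ratio $Br/Br_{\rm SM}$ alone is at most $1.19$ (narrow) and $1.63$ (wide).

\subsection{Phenomenological restrictions}\label{sec:restr}

We impose each measurement at two standard deviations or more loosely.

The difference between the measured and predicted muon anomaly is $38(63)\times10^{-11}$~\cite{WP}. Hence
\begin{equation}\label{eq:chimax}
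\chi_\mu\le1.47\times10^{-7}~\text{GeV}^{-2}.
\end{equation}
Together with Eq.~\eqref{eq:main}, this gives Eq.~\eqref{eq:C} with $\rho=\sqrt\zeta$. The global Higgs signal strength, $1.05\pm0.06$~\cite{Map}, is predicted to be $1/(1+\zeta)$. This requires $\zeta<0.08$, which we relax to $\zeta\le0.1$.

With the lepton universality assumed in Refs.~\cite{K,KKLT}, Eq.~\eqref{eq:chimax} also holds for electrons. The $Z$-pole data make this assumption unnecessary. Since $\Psi_j$ and $\ell_R$ have the same gauge charges, the vertex and external-leg corrections cancel at zero momentum transfer. At the $Z$ pole they give
\begin{equation}
\frac{\delta g_R^\ell}{g_R}=\sum_j\frac{|y_{j\ell}|^2}{16\pi^2}\int_{z\le1}dz_1dz_2
\left[\ln\frac D{D'}+\frac{M_j^2+z_1z_2m_Z^2}{D'}-\frac{M_j^2}D\right],
\end{equation}
where $z=z_1+z_2$, $D=zM_j^2+\bar zm_S^2$ and $D'=D-z_1z_2m_Z^2>0$. As $M_j^2\ge D\ge D'$, the bracket is at least $3z_1z_2m_Z^2/D$. Its integral is thus at least $\frac12m_Z^2\int_0^1dz\,z^3/D$. Moreover,
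\begin{equation}
\frac12\int_0^1\frac{z^3\,dz}D-G=\int_0^1dz\;z\left(\frac{3z}2-1\right)\frac zD\ge0\,,
\end{equation}
because $z/D$ increases, while $z(3z/2-1)$ has zero integral and changes sign once, from negative to positive. We conclude that $\delta g_R^\ell/g_R\ge m_Z^2\chi_\ell$.

The global fit of Ref.~\cite{EFS} gives $\delta g_R^e=(-0.37\pm0.27)\times10^{-3}$, with $g_R\simeq0.231$. Neglecting the small oblique corrections computed in Ref.~\cite{KKLT}, we find $\chi_e<0.9\times10^{-7}$~GeV$^{-2}$. Equation~\eqref{eq:chimax} is therefore conservative for electrons.

The same fit gives $|\delta g_R^e/g_R|<4\times10^{-3}$. For the operator in Eq.~\eqref{eq:op}, Eq.~\eqref{eq:dgEFT} then implies
\begin{equation}
\Lambda_R>500~\text{GeV}\,,\qquad |f|<1.2\times10^{-9}~\text{GeV}^{-3},
\end{equation}
so Eq.~\eqref{eq:C} holds with $\rho=0.075$. Keeping $\Lambda_R=260$~GeV would require a second operator that cancels the shift of $g_R$ to better than $10\%$.

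Finally, we comment on the two benchmarks of Ref.~\cite{K}. The point $m_S=M=62.5$~GeV with $y_\ell=1.66$ has $\chi_\mu=3.7\times10^{-7}$~GeV$^{-2}$, which violates Eq.~\eqref{eq:chimax}. At $m_S=M=100$~GeV with $\lambda_{hs}y_\ell^2=28.1$, Eq.~\eqref{eq:chimax} forces $\lambda_{hs}>10$ and hence $\zeta>0.47$. For this second point, Eqs.~\eqref{eq:f} and \eqref{eq:step2} also give $|f_k|\le7.3\times10^{-9}$~GeV$^{-3}$ throughout the wide window. This is almost three times smaller than Eq.~\eqref{eq:need}, so we do not reproduce the rate attributed to these couplings. We have not traced the origin of the difference; our normalization passes the unitarity check given above.

\section{Conclusions}

We have bounded the non-resonant background to $H\to Z\gamma$ over the whole parameter space $m_H/2<m_S\le M_j$ of the model in Eq.~\eqref{eq:L}. At fixed $(g-2)_\ell$ and Higgs wave-function correction, the form factors are largest for a degenerate spectrum. They obey the mass-independent inequality~\eqref{eq:main}, whose constant is optimal to within $8\%$. Neither the threshold enhancement nor additional fermions can evade it.

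With interference included, the signal strength is at most $1.08$ in the narrow window and $1.48$ in the wide one, against the proposed $1.39$ and $2.06$. For the dimension-8 operator alone, the limits are $1.04$ and $1.10$. An excess well above $8\%$ in the narrow window could therefore not be attributed to either scenario.

These results hold at one loop and use the parton-level cuts and SM widths of Refs.~\cite{K,KKLT}. The limits on $\mu$ are upper bounds and need not be attained. They use no collider searches or dark matter data, which could only strengthen them. They do not cover charged scalars, off-diagonal portal couplings, light vector bosons, or additional sectors that cancel the shifts in $(g-2)_\mu$, $g_R$ or the Higgs rates.

\end{document}
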